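\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\DeclareMathOperator{\VHC}{VHC}
\newcommand{\Pc}{\widetilde{\mathcal P}^c}
\newcommand{\Mc}{\widetilde{\mathcal M}^c}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Hooks, Brackets, and Commuting Insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant, Engen, and Miller found a bijection between valid hook configurations and set partitions equipped with certain acyclic orientations. They used it to show that Lassalle's sequence counts the permutations with exactly one preimage under the stack-sorting map. We give a short, self-contained proof that their map is a bijection by writing down its inverse. The inverse builds a word one block at a time, placing each block just after the rightmost letter that lies between the block's minimum and maximum. It is well defined because insertions of blocks that do not cross commute.
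\end{abstract}

\maketitle

\section{Introduction}

Lassalle \cite{Lassalle} proved in 2012 that the integers $A_m$ determined by
\[
	\sum_{m\geq 1}A_m\frac{z^{2m}}{(2m)!}=-\log\sum_{m\geq 0}(-1)^mC_m\frac{z^{2m}}{(2m)!}
\]
are positive, where $C_m=\frac{1}{m+1}\binom{2m}{m}$. They begin $1,1,5,56,1092,\ldots$ and are known as \emph{Lassalle's sequence}. Josuat-Verg\`es \cite{Josuat} explained their positivity by showing that they count matchings equipped with certain acyclic orientations.

The same numbers appear in the study of West's \emph{stack-sorting map} $s$ \cite{West}. This map fixes the empty word and satisfies $s(LmR)=s(L)s(R)m$ when $m$ is the largest entry of the permutation $LmR$. A permutation is \emph{uniquely sorted} if it has exactly one preimage under $s$. Defant, Engen, and Miller \cite{DEM} proved that $S_{2k+1}$ contains exactly $A_{k+1}$ uniquely sorted permutations. They deduced this from their main theorem, which says that a certain map $\Phi$ is a bijection from the valid hook configurations on $n-1$ points to a set $\Pc(n)$ of oriented set partitions. Defant \cite{Troupes} later used this bijection to convert free cumulants into classical cumulants.

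The purpose of this article is to give a simpler proof of that theorem. The proof in \cite[Section 5]{DEM}, which is the only one we know, has two separate parts. The first follows a chain of hooks to show that $\Phi$ takes values in $\Pc(n)$. The second outlines a recursive inverse, which cuts a configuration in two at its highest hook and locates the two pieces in a partial order on the blocks. We replace both parts with a single rule:
\begin{quote}
\emph{To insert a block $B$ into a word, write it in increasing order immediately after the rightmost letter whose value is between $\min B$ and $\max B$.}
\end{quote}
Insertion preserves validity, the last hook of a configuration can always be removed by undoing an insertion, and blocks that do not cross can be inserted in either order. Each of these facts takes one paragraph to check, and together they give the theorem and a formula for $\Phi^{-1}$. No outside result is used in the proof.

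Several ingredients have precedents. Regarding an acyclic orientation as a class of words up to commutation goes back to Cartier and Foata \cite{CartierFoata} and to Viennot's heaps \cite{Viennot}. The elements of $\Pc(n)$ are pyramids in Viennot's sense, as explained in \cite{Josuat,Arizmendi}. Jin \cite{Jin} related a different family of pyramids of blocks to permutations, using a recursive splitting like the one in \cite{DEM}. Our bracket notation records the noncrossing partition of positions pointed out at the end of \cite{DEM}; see \cite{DefantLog} for a related encoding of trees. Defant and Lee \cite{DefantLee} assemble a tree from a noncrossing partition one block at a time, using the tree insertion of \cite{Troupes}, and Lemma~\ref{LemDelete} is in the same spirit. To our knowledge, the rule displayed above and its commutation property are new.

Section 2 describes $\Pc(n)$, and Section 3 rewrites valid hook configurations as words with brackets. In Section 4, we establish the three properties of insertion. In Section 5, we prove the theorem and recover its enumerative consequences. We close with two directions for future work.

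\section{Set Partitions and Acyclic Orientations}

Fix $n\geq 1$. Two disjoint sets of integers \emph{cross} if there are $a<b<c<d$ with $a,c$ in one of the sets and $b,d$ in the other. The \emph{crossing graph} $G(\rho)$ of a partition $\rho$ of $\{1,\ldots,n\}$ has the blocks of $\rho$ as vertices, with an edge between any two that cross. Let $\Pc(n)$ be the set of pairs $(\rho,\alpha)$ in which $G(\rho)$ is connected and $\alpha$ is an acyclic orientation of $G(\rho)$ whose only source is the block containing $n$.

The \emph{span} of a finite nonempty set $B$ is the interval $I(B)=\{x:\min B\leq x\leq\max B\}$. For disjoint sets $B$ and $C$, the following are immediate from the definition of crossing.
\begin{enumerate}[(S1)]
\item If $C$ crosses $B$, then $C$ has an element in $I(B)$.
\item If $C$ has an element in $I(B)$ and an element outside $I(B)$, then $C$ crosses $B$.
\end{enumerate}

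An ordering $B_0,\ldots,B_k$ of the blocks of $\rho$ \emph{induces} an acyclic orientation $\alpha$ of $G(\rho)$, in which each edge points from the earlier block to the later one. We then call the ordering a \emph{linear extension} of $\alpha$. Every acyclic orientation has a linear extension. An ordering is \emph{admissible} if $n\in B_0$ and, for each $i\geq 1$, the span $I(B_i)$ meets an earlier block.

\begin{lemma}\label{LemAdmissible}
Suppose $B_0,\ldots,B_k$ induces $\alpha$. Then $(\rho,\alpha)\in\Pc(n)$ if and only if the ordering is admissible.
\end{lemma}

\begin{proof}
The sources of $\alpha$ are the blocks that cross no earlier block. Thus, $(\rho,\alpha)\in\Pc(n)$ if and only if $n\in B_0$ and each $B_i$ with $i\geq 1$ crosses an earlier block (which forces $G(\rho)$ to be connected). By (S1), this implies admissibility.

Conversely, suppose the ordering is admissible, and let $i\geq 1$. Let $B_j$ be the first block that meets $I(B_i)$, so $j<i$. If $B_j\subseteq I(B_i)$, then $j\neq 0$ because $n\notin I(B_i)$. But then $I(B_j)\subseteq I(B_i)$ meets a block earlier than $B_j$, contrary to the choice of $j$. Hence, $B_j$ crosses $B_i$ by (S2).
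\end{proof}

\section{Valid Hook Configurations}

Let $\pi=\pi_1\cdots\pi_{n-1}\in S_{n-1}$. Its \emph{plot} consists of the points $(i,\pi_i)$, and its \emph{descents} are the indices $i$ with $\pi_i>\pi_{i+1}$. When $i<j$ and $\pi_i<\pi_j$, the \emph{hook} from $i$ to $j$ is the path that goes up from its \emph{southwest endpoint} $(i,\pi_i)$ to $(i,\pi_j)$ and then right to its \emph{northeast endpoint} $(j,\pi_j)$.

\begin{definition}[\cite{Postorder,DEM}]\label{DefVHC}
A \emph{valid hook configuration} of $\pi$ is a set of hooks satisfying three conditions.
\begin{enumerate}[1.]
\item There is exactly one hook from each descent, and there are no other hooks.
\item No point of the plot is directly above a hook.
\item Two hooks can meet only at a point that is the northeast endpoint of one and the southwest endpoint of the other.
\end{enumerate}
\end{definition}

Write $\VHC(\pi)$ for the set of these configurations and $\VHC(S_{n-1})$ for the disjoint union of the sets $\VHC(\pi)$ over $\pi\in S_{n-1}$.

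A configuration colors the numbers $1,\ldots,n$ as follows \cite{DEM}. Give the hooks distinct colors, and reserve one more color for a \emph{sky} above the plot. If $(i,\pi_i)$ is the northeast endpoint of a hook, then $\pi_i$ takes the color of that hook. Otherwise, $\pi_i$ takes the color of the lowest hook above $(i,\pi_i)$, ignoring any hook from $i$, or the color of the sky if there is no such hook. The number $n$ takes the color of the sky.

All of this can be said without a picture. In what follows, a \emph{word} is a sequence of distinct elements of $\{1,\ldots,n\}$ whose last letter is $n$. It need not use every element. A \emph{factor} is a nonempty string of consecutive letters.

\begin{definition}\label{DefWord}
A \emph{bracketed word} is a word with a set of distinguished factors, called \emph{brackets}, such that the whole word is a bracket, any two brackets are nested or disjoint, and no two have the same first letter or the same last letter. It is a \emph{valid word} if it also satisfies the following.
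\begin{enumerate}[(V1)]
\item For consecutive letters $xy$, we have $x>y$ if and only if $y$ begins a bracket.
\item The last letter of a bracket exceeds its other letters and also exceeds the letter just before the bracket, if there is one.
\end{enumerate}
The \emph{block} of a bracket is the set of letters for which it is the innermost bracket.
\end{definition}

Since brackets share neither first nor last letters, the block of a bracket contains both ends of that bracket.

Given $\mathcal H\in\VHC(\pi)$, form the word $\pi_1\cdots\pi_{n-1}n$. Bracket the whole word, and bracket $\pi_{i+1}\cdots\pi_j$ whenever $\mathcal H$ has a hook from $i$ to $j$. Figure~\ref{Fig1} gives an example.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.26]
\draw[gray!35] (0.5,0.5) grid (16.5,16.5);
\foreach \v [count=\i] in {2,7,3,5,9,10,11,4,8,1,6,12,13,14,15,16} {\fill (\i,\v) circle (0.28);}
\draw[very thick] (2,7)--(2,11)--(7,11);
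\draw[very thick] (7,11)--(7,15)--(15,15);
\draw[very thick] (9,8)--(9,13)--(13,13);
\end{tikzpicture}
\[
	[\,2\ 7\ [\,3\ 5\ 9\ 10\ 11\,]\ [\,4\ 8\ [\,1\ 6\ 12\ 13\,]\ 14\ 15\,]\ 16\ 17\,]
\]
\caption{The running example of \cite{DEM} and its valid word.}
\label{Fig1}
\end{figure}

\begin{lemma}\label{LemDictionary}
This construction identifies $\VHC(S_{n-1})$ with the set of valid words that use all of $1,\ldots,n$. The color classes are the blocks.
\end{lemma}

\begin{proof}
In a bracketed word $\pi_1\cdots\pi_{n-1}n$, every bracket but the whole word has the form $\pi_{i+1}\cdots\pi_j$ with $1\leq i<j\leq n-1$. Such a factor satisfies (V2) exactly when there is a hook from $i$ to $j$ obeying Condition 2. Condition 1 says that (V1) holds and that brackets have distinct first letters. Now take hooks from $i$ to $j$ and from $i'$ to $j'$ that obey Condition 2, with $i<i'$.
\begin{itemize}
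\item If $j\leq i'$, the hooks obey Condition 3, and the factors are disjoint.
\item If $j'<j$, the second hook lies strictly under the first, and the factors are nested with different last letters.
\item If $i'<j\leq j'$, the hooks meet illegally at $(i',\pi_j)$, and the factors either end together or overlap without being nested.
\end{itemize}
So Condition 3 amounts to the remaining requirements on brackets. Finally, inner brackets correspond to lower hooks, and the innermost bracket containing the last letter of a bracket is that bracket itself. Hence, each letter has the color of its innermost bracket, with the whole word acting as the sky.
\end{proof}

\section{Inserting Blocks}

Write $[B]$ for the elements of a set $B$ listed in increasing order and enclosed in a bracket. In a valid word, we say one block \emph{begins before} another if its leftmost letter is farther left.

\begin{definition}
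Let $w$ be a valid word, and let $B\subseteq\{1,\ldots,n\}$ be a nonempty set containing no letter of $w$. We call $B$ \emph{insertable} in $w$ if some letter of $w$ lies in $I(B)$. The rightmost such letter is the \emph{anchor} of $B$. To form $w\cdot B$, place $[B]$ immediately after the anchor, letting every old bracket keep its first and last letters.
\end{definition}

\begin{lemma}\label{LemInsert}
If $B$ is insertable in a valid word $w$, then $w\cdot B$ is a valid word whose blocks are $B$ and the blocks of $w$. Every block that crosses $B$ begins before $B$.
\end{lemma}

\begin{proof}
Let $x$ be the anchor. Since $n\notin I(B)$, some letter $y$ immediately follows $x$ in $w$. The new bracket lies inside the old brackets containing both $x$ and $y$ and is disjoint from the others, so $w\cdot B$ is a bracketed word with the stated blocks. The letters $z$ to the right of $x$ in $w$ lie outside $I(B)$, so they satisfy
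\begin{equation}\label{EqKey}
	z>x\iff z>\max B.
\end{equation}
Condition (V1) follows from $x>\min B$ and from \eqref{EqKey} with $z=y$. The new bracket satisfies (V2) because $x<\max B$. For an old bracket, (V2) needs checking only if the bracket contains both $x$ and $y$ or begins with $y$. In either case, its last letter is to the right of $x$ and exceeds $x$, so it exceeds $\max B$ by \eqref{EqKey}. Finally, a block crossing $B$ has a letter in $I(B)$ by (S1), and that letter is $x$ or is to the left of $x$.
\end{proof}

\begin{lemma}\label{LemDelete}
Let $w$ be a valid word with at least two blocks, and let $B$ be the block that begins last. Then $w=w'\cdot B$ for a valid word $w'$.
\end{lemma}

\begin{proof}
The bracket of $B$ contains no other bracket, and by (V1), the word increases from the first letter of this bracket onward. Thus, $w$ has the form $\cdots x\,[B]\,y\cdots$, and all letters to the right of $[B]$ exceed $\max B$. Moreover, $\min B<x<\max B$ by (V1) and (V2). Delete $[B]$ to obtain $w'$. Condition (V1) survives because $x<y$ and $y$ begins no bracket. Condition (V2) survives because each remaining bracket keeps its first letter, its last letter, and the letter before it. The anchor of $B$ in $w'$ is $x$, so $w=w'\cdot B$.
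\end{proof}

\begin{lemma}\label{LemCommute}
If $B$ and $C$ are disjoint, do not cross, and are both insertable in a valid word $w$, then $(w\cdot B)\cdot C=(w\cdot C)\cdot B$.
\end{lemma}

\begin{proof}
We may assume $\max B<\max C$. By (S2), no element of $C$ lies in $I(B)$. Therefore, inserting $C$ does not change the anchor of $B$, and $I(B)$ is either contained in $I(C)$ or disjoint from it. Let $x$ and $x'$ be the anchors of $B$ and $C$ in $w$. If $x=x'$, then $I(B)\subseteq I(C)$, and both sides are obtained by placing $[B]\,[C]$ after $x$. If $x\neq x'$, then either the spans are disjoint or $x$ is to the left of $x'$, so inserting $B$ does not change the anchor of $C$. Both sides are then obtained by placing $[B]$ after $x$ and $[C]$ after $x'$.
\end{proof}

\section{The Main Bijection}

We can now state the definition of $\Phi$ from \cite{DEM}. Given $\mathcal H\in\VHC(\pi)$, let $\rho$ be the partition of $\{1,\ldots,n\}$ into color classes. Orient each edge of $G(\rho)$ away from the block whose color appears first in $\pi$, call this orientation $\alpha$, and set $\Phi(\mathcal H)=(\rho,\alpha)$. We use Lemma~\ref{LemDictionary} to regard $\mathcal H$ as a valid word. Then $\rho$ is its set of blocks, and $\alpha$ is induced by the order in which they begin.

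In the other direction, an admissible ordering is exactly one whose blocks can be inserted one after another, starting from the block containing $n$. For such an ordering, put
\[
	W(B_0,\ldots,B_k)=(\cdots(([B_0]\cdot B_1)\cdot B_2)\cdots)\cdot B_k.
\]

\begin{example}
Inserting $\{3,5,9,10,11\}$, $\{4,8,14,15\}$, and $\{1,6,12,13\}$ into $[\,2\ 7\ 16\ 17\,]$ recovers the word in Figure~\ref{Fig1}. The anchors are shown in bold:
\begin{gather*}
	[\,2\ \mathbf{7}\ 16\ 17\,],\\
	[\,2\ 7\ [\,3\ 5\ 9\ 10\ \mathbf{11}\,]\ 16\ 17\,],\\
	[\,2\ 7\ [\,3\ 5\ 9\ 10\ 11\,]\ [\,4\ \mathbf{8}\ 14\ 15\,]\ 16\ 17\,],\\
	[\,2\ 7\ [\,3\ 5\ 9\ 10\ 11\,]\ [\,4\ 8\ [\,1\ 6\ 12\ 13\,]\ 14\ 15\,]\ 16\ 17\,].
\end{gather*}
For an instance of commutation, insert $\{2,4\}$ and $\{1,5\}$ into $[\,3\ 6\,]$. Either order gives $[\,3\ [\,2\ 4\,]\ [\,1\ 5\,]\ 6\,]$.
\end{example}

\begin{theorem}\label{ThmMain}
For every $n\geq 1$, the map $\Phi$ is a bijection from $\VHC(S_{n-1})$ to $\Pc(n)$. Its inverse is given by
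\[
	\Phi^{-1}(\rho,\alpha)=W(B_0,\ldots,B_k),
\]
where $B_0,\ldots,B_k$ is any linear extension of $\alpha$.
\end{theorem}

\begin{proof}
Let $w\in\VHC(S_{n-1})$, and list its blocks $B_0,\ldots,B_k$ in the order in which they begin. A valid word with one block is increasing by (V1), so repeated use of Lemma~\ref{LemDelete} shows that this ordering is admissible and that
\begin{equation}\label{EqRecover}
	w=W(B_0,\ldots,B_k).
\end{equation}
By Lemma~\ref{LemAdmissible}, we have $\Phi(w)\in\Pc(n)$.

Next, let $(\rho,\alpha)\in\Pc(n)$. Any linear extension of $\alpha$ is admissible by Lemma~\ref{LemAdmissible}, so we may apply $W$ to it. By Lemma~\ref{LemInsert}, the result is a valid word with set of blocks $\rho$, and of any two crossing blocks, the one inserted first begins first. Its image under $\Phi$ is therefore $(\rho,\alpha)$. Hence, $\Phi$ is surjective.

Finally, we claim that all linear extensions of $\alpha$ give the same valid word. If two of them differ, then some two blocks are consecutive in the first and appear in the opposite order in the second. These blocks do not cross. Swapping them in the first ordering gives another linear extension of $\alpha$, which disagrees with the second on fewer pairs. The orderings before and after the swap are both admissible, so both blocks are insertable in the word built from the blocks preceding them. By Lemma~\ref{LemCommute}, the swap does not change the value of $W$, and the claim follows by induction. In view of \eqref{EqRecover}, the pair $\Phi(w)$ determines $w$, so $\Phi$ is injective.
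\end{proof}

The enumerative consequences in \cite{DEM} now follow from the same earlier results that were used there. Let $\Mc(2m)$ be the set of pairs in $\Pc(2m)$ whose blocks all have size $2$. The classical cumulants $k_n(\lambda)$ of the free Poisson law are defined by
\[
	\sum_{n\geq 1}k_n(\lambda)\frac{z^n}{n!}=\log\Bigg(1+\sum_{n\geq 1}\sum_{j=1}^n\frac 1n\binom nj\binom n{j-1}\lambda^j\frac{z^n}{n!}\Bigg).
\]
Josuat-Verg\`es \cite{Josuat} expressed $k_n(\lambda)$ and $A_m$ in terms of the Tutte polynomial evaluations $T_{G(\rho)}(1,0)$. By a theorem of Greene and Zaslavsky \cite{Greene}, these evaluations count acyclic orientations with a prescribed unique source, so his formulas read
\begin{equation}\label{EqJV}
	k_n(\lambda)=-\sum_{(\rho,\alpha)\in\Pc(n)}(-\lambda)^{\#\rho}
	\qquad\text{and}\qquad
	A_m=\big|\Mc(2m)\big|.
\end{equation}

\begin{corollary}[\cite{DEM}]\label{CorCount}
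If $\#\mathcal H$ denotes the number of hooks in $\mathcal H$, then
\[
	k_n(\lambda)=-\sum_{\mathcal H\in\VHC(S_{n-1})}(-\lambda)^{\#\mathcal H+1}.
\]
Furthermore, $\Phi$ maps the configurations in $\VHC(S_{2k+1})$ with $k$ hooks bijectively onto $\Mc(2k+2)$, so there are $A_{k+1}$ of them.
\end{corollary}

\begin{proof}
A configuration $\mathcal H$ has $\#\mathcal H+1$ blocks. When $n\geq 2$, each block has at least two elements, since (V1) and (V2) force the two ends of a bracket to differ. For $n=2k+2$, the blocks therefore all have size $2$ if and only if $\#\mathcal H=k$. Now apply Theorem~\ref{ThmMain} and \eqref{EqJV}.
\end{proof}

For the last corollary, we need Defant's fertility formula \cite{Postorder,Preimages}, which states that
\begin{equation}\label{EqFertility}
	|s^{-1}(\pi)|=\sum_{\mathcal H\in\VHC(\pi)}\ \prod_{B\text{ a block of }\mathcal H}C_{|B|-1}.
\end{equation}

\begin{corollary}[\cite{DEM}]
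Exactly $A_{k+1}$ permutations in $S_{2k+1}$ are uniquely sorted.
\end{corollary}

\begin{proof}
By \eqref{EqFertility}, a uniquely sorted $\pi\in S_{2k+1}$ has exactly one configuration, and its blocks have size $2$, so it has $k$ hooks. Conversely, suppose $\pi\in S_{2k+1}$ has a configuration with $k$ hooks. Then $\pi$ has $k$ descents, so each of its configurations has $k$ hooks and hence has only blocks of size $2$. Every letter then either begins or ends a bracket, and (V1) determines which. Balanced brackets can be paired in only one way, so the configuration is unique, and \eqref{EqFertility} gives $|s^{-1}(\pi)|=1$. The count follows from Corollary~\ref{CorCount}.
\end{proof}

\section{Future Work}

The formula for $\Phi^{-1}$ may help to transport questions about permutations to $\Pc(n)$. For example, insertion never changes the relative order of the letters already present, so a pattern persists once it appears. It would be interesting to characterize the pairs $(\rho,\alpha)$ whose permutations avoid a given pattern.

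The first letter of $W(B_0,\ldots,B_k)$ is always $\min B_0$. Defant, Engen, and Miller conjectured that the numbers counting uniquely sorted permutations in $S_{2k+1}$ by first entry form a log-concave sequence, and Singhal \cite{Singhal} proved that this sequence is unimodal. One could ask whether insertion sheds any light on log-concavity.

\begin{thebibliography}{99}

\bibitem{Arizmendi}
O. Arizmendi, T. Hasebe, F. Lehner, and C. Vargas, Relations between cumulants in noncommutative probability. \emph{Adv. Math.}, {\bf 282} (2015), 56--92.

\bibitem{CartierFoata}
P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Math. 85, Springer, 1969.

\bibitem{DefantLog}
C. Defant, Log-concavity in Narayana transforms and stack-sorting fibers. arXiv:2611.13479.

\bibitem{Postorder}
C. Defant, Postorder preimages. \emph{Discrete Math. Theor. Comput. Sci.}, {\bf 19} (2017). arXiv:1604.01723.

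\bibitem{Preimages}
C. Defant, Preimages under the stack-sorting algorithm. \emph{Graphs Combin.}, {\bf 33} (2017), 103--122.

\bibitem{Troupes}
C. Defant, Troupes, cumulants, and stack-sorting. \emph{Adv. Math.}, {\bf 399} (2022). arXiv:2004.11367.

\bibitem{DEM}
C. Defant, M. Engen, and J. A. Miller, Stack-sorting, set partitions, and Lassalle's sequence. \emph{J. Combin. Theory Ser. A}, {\bf 175} (2020). arXiv:1809.01340.

\bibitem{DefantLee}
C. Defant and M. Lee, Boolean, free, and classical cumulants as tree enumerations. arXiv:2409.05219.

\bibitem{Greene}
C. Greene and T. Zaslavsky, On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs. \emph{Trans. Amer. Math. Soc.}, {\bf 280} (1983), 97--126.

\bibitem{Jin}
E. Y. Jin, Heaps and two exponential structures. arXiv:1407.0242.

\bibitem{Josuat}
M. Josuat-Verg\`es, Cumulants of the $q$-semicircular law, Tutte polynomials, and heaps. \emph{Canad. J. Math.}, {\bf 65} (2013), 863--878.

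\bibitem{Lassalle}
M. Lassalle, Two integer sequences related to Catalan numbers. \emph{J. Combin. Theory Ser. A}, {\bf 119} (2012), 923--935.

\bibitem{Singhal}
M. Singhal, Unimodality of a refinement of Lassalle's sequence. arXiv:2008.08222.

\bibitem{Viennot}
G. X. Viennot, Heaps of pieces, I: Basic definitions and combinatorial lemmas. In \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, Springer, 1986, 321--350.

\bibitem{West}
J. West, \emph{Permutations with forbidden subsequences and stack-sortable permutations}. Ph.D. thesis, MIT, 1990.

\end{thebibliography}

\end{document}
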